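\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Positive ancient solutions to Trudinger's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the positive ancient solutions to Trudinger's doubly nonlinear parabolic equation in the degenerate range $p>2$, without any growth assumption.
Every solution has a trace in the infinite past, which is a Radon measure on the nonzero frequencies, and the solution is determined by its trace and its infimum.
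Widder's representation formula for the heat equation is replaced by a two-sided estimate in terms of a maximal function of the trace.
We characterize the measures that occur as traces.
In contrast with the linear theory, they may have infinite mass near the origin.
\end{abstract}

\maketitle

\section{Introduction}

A solution to a parabolic equation is ancient if it exists for all sufficiently negative times.
For the heat equation, the positive ancient solutions are completely understood.
By results of Widder~\cite{W} in one dimension and Lin and Zhang~\cite{LZ} in general, the positive solutions in $\R^n\times(-\infty,0)$ are the convergent integrals
\begin{equation}\label{widder}
u(x,t)=m+\int_{\R^n\setminus\{0\}}e^{x\cdot\xi+t|\xi|^2}\,d\mu(\xi),
\end{equation}
where the number $m\ge0$ and the measure $\mu$ are unique and not both zero.

We consider the same problem for Trudinger's equation
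\begin{equation}\label{trud}
\partial_t(u^{p-1})=\dive(|Du|^{p-2}Du),\qquad 2<p<\infty .
\end{equation}
The plane waves $e^{x\cdot\xi+t|\xi|^p}$ and their positive multiples solve \eqref{trud}, but they cannot be superposed.
The local theory is well developed.
Harnack's inequality is due to Trudinger~\cite{T}, see also Kinnunen and Kuusi~\cite{KK}.
For H\"older estimates we refer to B\"ogelein, Duzaar and Liao~\cite{BDL}, and for viscosity solutions to Lindqvist, Parviainen and Siltakoski~\cite{LPS1,LPS2}.
Much less is known about ancient solutions.
Sun and S\"urig~\cite{SS} recently proved Liouville theorems under global integrability and polynomial growth assumptions.
As far as we know, no description of all positive ancient solutions has been available for any $p\ne2$.

We give such a description for every $p>2$ and $n\ge1$.
Theorem~\ref{trace} attaches to a positive ancient solution $u$ a Radon measure $\mu$ on $\R^n\setminus\{0\}$, called its trace.
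Let $m=\inf u$ and $\kappa=p(p-1)/2$.
Theorem~\ref{twosided} shows that
\begin{equation}\label{main}
u(x,t)^\kappa\approx m^\kappa+\sup_{r>0}\int_{r\le|\xi|<2r}e^{\kappa(x\cdot\xi+t|\xi|^p)}\,d\mu(\xi),
\end{equation}
with constants depending only on $n$ and $p$.
Thus waves of comparable frequencies add up after being raised to the power $\kappa$, whereas among different scales only the strongest one counts.
By Corollary~\ref{order}, the pair $(m,\mu)$ determines $u$, and two solutions are ordered exactly when their pairs are.
Theorem~\ref{class} completes the classification.
A measure is the trace of a positive solution in $\R^n\times(-\infty,0)$ if and only if
\begin{equation}\label{adm}
\Theta(\mu)=\limsup_{r\to0}\mu(\{r\le|\xi|<2r\})<\infty
\quad\text{and}\quad
\int_{|\xi|\ge1}e^{t|\xi|^p}\,d\mu<\infty\ \text{ for all }t<0 .
\end{equation}
For $\mu\ne0$, the possible infima form a half-line $[m_*,\infty)$ with $m_*^\kappa\approx\Theta(\mu)$.
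In particular, the solutions with infimum zero correspond bijectively to the nonzero measures in \eqref{adm} with $\Theta(\mu)=0$.
These measures need not be finite near the origin, as they are in \eqref{widder}.
When $\Theta(\mu)>0$, we determine $m_*$ only up to constants. The singular range $1<p<2$ is not treated here.

Measures have been used to parametrize solutions to other nonlinear equations.
Hamel and Nadirashvili~\cite{HN} constructed entire solutions to the Fisher--KPP equation in this way.
Gallay and Scheel~\cite{GS} discuss Burgers' equation, where the Hopf--Cole transformation is exact.
Monneau, Roquejoffre and Roussier-Michon~\cite{MRR} constructed travelling graphs for forced mean curvature flow that stay at a bounded distance from the logarithm of an exponential integral.
Our argument also rests on an approximate Hopf--Cole transformation, which singles out the exponent $\kappa$.
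The approximation breaks down at zero frequency, where \eqref{trud} degenerates.
There we use scale invariant barriers, and these produce the supremum in \eqref{main}.

\section{Definition and properties of ancient solutions}

Points of $\R^{n+1}$ are written as $z=(x,t)$.
We fix $p>2$ and set $p'=p/(p-1)$ and $\kappa=p(p-1)/2$.
The letters $c$ and $C$ stand for positive constants that depend only on $n$ and $p$, except where we say otherwise.
Let
\[
H(\xi)=|\xi|^p,\qquad A(\xi)=D^2H(\xi),\qquad
E(\eta,\xi)=H(\eta)-H(\xi)-DH(\xi)\cdot(\eta-\xi).
\]
We use the elementary inequalities
\begin{equation}\label{elem}
E(\eta,\xi)\ge c(|\eta|+|\xi|)^{p-2}|\eta-\xi|^2,\qquad
|A(\eta)^{1/2}-A(\xi)^{1/2}|^2\le C(|\eta|+|\xi|)^{p-4}|\eta-\xi|^2 .
\end{equation}

A positive weak solution to \eqref{trud} is a positive continuous function with $Du\in L^p_{\mathrm{loc}}$ that satisfies the equation in the sense of distributions.
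The substitution
\begin{equation}\label{subst}
w(x,t)=\kappa\log u(x/\kappa,t/\kappa)
\end{equation}
transforms \eqref{trud} into
\begin{equation}\label{eq}
\mathcal Pw=w_t-\tfrac12\tr\bigl(A(Dw)D^2w\bigr)-H(Dw)=0 .
\end{equation}
Note that $\tr(A(Dw)D^2w)=\dive DH(Dw)$.
A positive continuous function is a weak solution to \eqref{trud} if and only if it is a viscosity solution, see \cite{LPS1,LPS2}.
We may therefore work with \eqref{eq}.

\begin{definition}
A solution is a continuous viscosity solution to \eqref{eq}, and similarly for subsolutions and supersolutions.
A solution is ancient if its domain is $\R^n\times(-\infty,t_*)$ for some $t_*\le\infty$.
It is normalized if, in addition, $t_*>0$ and $w(0,0)=0$.
\end{definition}

Equation \eqref{eq} is invariant under translations, rotations, addition of constants and the scaling $w\mapsto w(rx,r^pt)$.
The next lemma collects the known results that we need.

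\begin{lemma}\label{known}
The following statements hold.
\begin{enumerate}
\item[(i)] In a cylinder $B\times(t_1,t_2)$ over a ball, a subsolution lies below a supersolution if it does so on the parabolic boundary.
Every continuous function on the parabolic boundary extends continuously to a solution.
\item[(ii)] There is $\alpha=\alpha(n,p)\in(0,1)$ such that a solution with oscillation at most $h$ in $B(x_0,2r)\times(t_0-2r^p,t_0]$ satisfies
\[
|w(x,t)-w(y,s)|\le Ce^{Ch}r^{-\alpha}\bigl(|x-y|+|t-s|^{1/p}\bigr)^\alpha
\]
in $B(x_0,r)\times(t_0-r^p,t_0]$.
Hence a locally bounded sequence of solutions has a subsequence that converges locally uniformly to a solution.
\item[(iii)] An ancient solution satisfies $w(x,t)\le w(y,s)+C$ whenever $|x-y|^p\le s-t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator is continuous, since $p>2$, and the comparison principle is \cite[Theorem 8.2]{CIL}.
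Existence follows by Perron's method.
Lateral barriers are built from $\frac\kappa2\log(1+Kd)$ and $-Kd$, where $K$ is large and $d$ is the distance to an exterior tangent ball.
Part (ii) is the interior H\"older estimate of \cite{BDL} for $u$.
Part (iii) is Harnack's inequality \cite{T,KK}; see \cite{KMY} for its form with an arbitrary time lag.
That inequality is stated in a cylinder that extends beyond the time $s$.
This is harmless, since (i) allows us to continue $w$ from the time $s$ in any such cylinder.
\end{proof}

We apply the theorem on sums in the following form.

\begin{lemma}\label{sums}
For $i=1,2$, let $v_i$ be a continuous viscosity solution to $\partial_tv=\frac12\tr(S_i^2D^2v)+h_i$, where the symmetric matrix $S_i$ and the scalar $h_i$ are continuous functions of $(x,t,Dv)$.
Assume that $v_1(x,t)-v_2(y,t)-\Pi(x-y,t)$ has an interior local maximum, near which $\Pi$ is $C^2$.
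Then at this point
\[
\Pi_t\le\tfrac12\tr\bigl(\Sigma^TD^2\Pi\,\Sigma\bigr)+h_1-h_2,\qquad \Sigma=S_1-S_2O,
\]
for every orthogonal matrix $O$.
Here $S_1,h_1$ are evaluated at $(x,t,D\Pi)$ and $S_2,h_2$ at $(y,t,D\Pi)$.
\end{lemma}

\begin{proof}
Let $\eps>0$.
By \cite[Theorem 8.3]{CIL}, there are symmetric matrices $X,Y$ with $\Pi_t\le\frac12\tr(S_1^2X-S_2^2Y)+h_1-h_2$ and
$Xa\cdot a-Yb\cdot b\le(D^2\Pi+\eps I)(a-b)\cdot(a-b)$ for all $a,b\in\R^n$.
Sum the last inequality over the corresponding columns $a$ of $S_1$ and $b$ of $S_2O$, and let $\eps\to0$.
\end{proof}

For $t=-T<0$, the upper envelope of the plane waves is
\[
\ell(x,t)=\max_{\xi\in\R^n}\bigl(x\cdot\xi+tH(\xi)\bigr)=\frac{p-1}p\Bigl(\frac{|x|^p}{pT}\Bigr)^{\frac1{p-1}} .
\]
It is invariant under the scaling.
The maximizer $\xi=\xi(x,t)$ satisfies
\[
DH(\xi)=x/T,\qquad D\ell=\xi,\qquad\ell_t=H(\xi),\qquad\ell=(p-1)T|\xi|^p .
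\]
If $f\in C^2$ is nondecreasing, a direct computation gives, for $x\neq0$,
\begin{align}
(p-1)|t|\,\mathcal P[f(\ell)]&=\ell\bigl(f'-f'^p-\kappa f'^{p-2}f''\bigr)-\tfrac{n(p-1)}2f'^{p-1},&&t<0,\label{back}\\
(p-1)t\,\mathcal P[-f(\tilde\ell)]&=\tilde\ell\bigl(f'-f'^p+\kappa f'^{p-2}f''\bigr)+\tfrac{n(p-1)}2f'^{p-1},&&t>0,\label{forw}
\end{align}
where $\tilde\ell(x,t)=\ell(x,-t)$.
Finally, let $e$ be a unit vector.
Taylor's formula and $p'<2$ show that
\begin{equation}\label{tilt}
0\le\ell(x,t)-x\cdot e-t\le C\frac{|x+pte|^2}{|t|},\qquad t<0 .
\end{equation}

\section{Chaining arguments and gradient estimates}

In this section we show that $Dw$ is close to $D\ell$ wherever $w$ is close to $\ell$.
We begin with a Harnack chain.

\begin{lemma}\label{chain}
Let $w$ be an ancient solution. Then
\begin{equation}\label{rough}
w(z)\le w(z_0)+C\bigl(1+\ell(z-z_0)\bigr)\quad\text{for }t<t_0,
\end{equation}
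and, for every $L>0$,
\begin{equation}\label{past}
\limsup_{t\to-\infty}\ \sup_{\{x:\,\ell(x,t)\le L\}}w(x,t)\le\inf w+C(1+L).
\end{equation}
If $\inf w>-\infty$, then $w(x,t+s)-w(0,t)\to0$ as $t\to-\infty$ with $|x|^p+|s|=o(|t|)$.
\end{lemma}

\begin{proof}
Divide the segment from $z$ to $z_0$ into $N$ equal parts, where $N$ is the least positive integer with $N^{p-1}\ge|x-x_0|^p/(t_0-t)$.
Lemma~\ref{known}(iii) applies to each part and gives \eqref{rough}.
Letting $t\to-\infty$ and then taking the infimum over $z_0$, we obtain \eqref{past}.
The last claim follows from \eqref{past} and Lemma~\ref{known}(ii) with $r$ comparable to $|t|^{1/p}$.
\end{proof}

The constant in front of $\ell$ can be made sharp at the cost of a logarithm.

\begin{lemma}\label{sharp}
Let $w$ be an ancient solution. Then
\[
w(z)\le w(z_0)+\ell(z-z_0)+C\log\bigl(2+\ell(z-z_0)\bigr)\quad\text{for }t<t_0 .
\]
\end{lemma}

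\begin{proof}
By \eqref{rough} and the invariances, we may assume that $z=0$, $w(0)=0$ and $z_0=(y,T)$ with $|y|=pT$ and $T\ge2$.
Then $\ell(z-z_0)=(p-1)T$.
By \eqref{rough}, there is $\tau=\tau(n,p)\in(0,1]$ with $w(x,1)\ge-\tilde\ell(x,\tau)-C$ for all $x$.

Let $L>2\kappa+n(p-1)$ and $f(s)=s+4\kappa^2/(L-s)$ for $0\le s<L$.
Write $f'=1+b$.
Then $f'^p-f'\ge bf'^{p-1}$ and $\kappa f''=b^{3/2}\le\frac12bf'$.
Thus \eqref{forw} gives
\[
t\,\mathcal P[-f(\tilde\ell)]\le\tfrac12f'^{p-1}\Bigl(n-\frac{b\tilde\ell}{p-1}\Bigr)\le2^{p-2}n,
\]
because $b>1$ implies $\tilde\ell>L-2\kappa>n(p-1)$.
Hence $v=-f(\tilde\ell)-2^{p-2}n\log(t/\tau)$ is a subsolution in $\{\tilde\ell<L\}$.
This includes the axis $x=0$, where a test function has zero gradient and a negative time derivative.
Since $v\to-\infty$ as $\tilde\ell\to L$, the maximum of $v$ and a constant extends to a subsolution for all $x$.
We compare in a large cylinder, with a sufficiently negative constant, and obtain $w(x,t+1-\tau)\ge v(x,t)-C$ for $t\ge\tau$.
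Letting $L\to\infty$, we conclude that
\[
w(y,T)\ge-\tilde\ell(y,T-1)-C\log T\ge-(p-1)T-C\log T .\qedhere
\]
\end{proof}

Let $e$ be a unit vector and write
\begin{equation}\label{frame}
w(x,t)=x\cdot e+t+\phi(x+pte,t).
\end{equation}
Then \eqref{eq} becomes
\begin{equation}\label{eqphi}
\phi_t=\tfrac12\tr\bigl(A(e+D\phi)D^2\phi\bigr)+E(e+D\phi,e).
\end{equation}
The next lemma is proved by the method of Ishii and Lions~\cite{IL}.
The test functions have small gradients, so that the degeneracy is never met.
Let $Q_R=B(0,R)\times(-R^2,R^2)$.

\begin{lemma}\label{flat}
There is a constant $C$ with the following property.
If $h\ge1$, $R\ge Ch^2$ and $\phi$ solves \eqref{eqphi} in $Q_R$ with oscillation at most $h$, then $\phi$ is smooth in $Q_{R/4}$ and $|D\phi|\le Ch^2/R$ there.
\end{lemma}

\begin{proof}
Lemma~\ref{known}(ii) with $r=1$ gives $|\phi(x,t)-\phi(y,t)|\le\sigma(|x-y|)$ in $Q_{7R/8}$, where $\sigma(r)=\min\{h,e^{Ch}r^\alpha\}$.
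Let $K\ge2$ be a constant to be chosen, $\delta=4Kh^2/R$ and $r_0=h/\delta\le R/8$.
Define $\omega$ by
\[
\omega(0)=0,\qquad\omega'(0)=2\delta,\qquad
\omega''(r)=-\frac{K\delta h}R\Bigl(1+\frac{\sigma(r)}{Rr}\Bigr).
\]
We have $\int_0^R\sigma(r)\,dr/r\le Ch(h+\log R)$.
Thus, if $R/h^2$ is large in terms of $n$, $p$ and $K$, then $\delta$ is as small as we wish and $\delta\le\omega'\le2\delta$ on $[0,r_0]$.
In particular, $\omega(r_0)\ge h$.

Fix $(x_0,t_0)\in Q_{R/4}$ and let $\zeta=16h|x-x_0|^2/R^2+256h(t-t_0)^2/R^4$.
We claim that
\[
\phi(x,t)-\zeta(x,t)-\phi(y,t)-\omega(|x-y|)\le0
\]
when $|x-x_0|\le R/4$, $|t-t_0|\le R^2/16$ and $|x-y|\le r_0$.
Otherwise the maximum is attained at an interior point with $r=|x-y|>0$ and $\zeta\le\sigma(r)$.
At this point
\[
|D\zeta|\le8h/R\le\delta,\qquad|D\zeta|^2\le Ch\sigma(r)/R^2,\qquad|\zeta_t|+|D^2\zeta|\le Ch/R^2 .
\]
Let $\nu=(x-y)/r$.
We apply Lemma~\ref{sums} to $\phi-\zeta$ and $\phi$, so that $S_1=A(e+\omega'\nu+D\zeta)^{1/2}$ and $S_2=A(e+\omega'\nu)^{1/2}$.
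Let $O$ be the reflection in the direction of $S_2^{-1}\nu$.
Then $S_2-S_2O$ has range $\R\nu$ and norm at least $c$, while $|S_1-S_2|\le C|D\zeta|$ is small.
Since $D^2\Pi=\omega''\nu\otimes\nu+(\omega'/r)(I-\nu\otimes\nu)$, we obtain
\[
0\le c\,\omega''(r)+C\frac{\delta|D\zeta|^2}r+C\frac h{R^2}+C\delta|D\zeta|
\le(C-cK)\frac{\delta h}R\Bigl(1+\frac{\sigma(r)}{Rr}\Bigr),
\]
with $c$ and $C$ independent of $K$.
This is a contradiction for large $K$, and the claim follows.

Choosing $(x,t)=(x_0,t_0)$, we see that $|D\phi|\le2\delta$ in $Q_{R/4}$.
For such gradients, \eqref{eqphi} is a uniformly parabolic equation in divergence form with smooth coefficients.
Hence $\phi$ is smooth, see \cite{LSU}.
\end{proof}

From now on we write $\psi=w-\ell$ and $\beta=1/400$.

\begin{theorem}\label{grad}
There is $L_0=L_0(n,p)$ with the following property.
If $w$ is normalized, $\ell(z)\ge L_0$ and $\psi(z)\ge-\ell(z)^{4\beta}$, then $w$ is smooth near $z$ and
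\[
|D\psi(z)|\le|\xi(z)|\,\ell(z)^{-2/5}.
\]
\end{theorem}

\begin{proof}
By scaling, we may assume that $\xi(z)=e$ is a unit vector.
Then $z=(pTe,-T)$ and $\ell(z)=(p-1)T$ is large.
Let $h=T^{4\beta}$ and $R=\sqrt T/h$.
Define $\phi$ by \eqref{frame}, so that $\phi(0,-T)=\psi(z)\ge-ph$.
Lemma~\ref{sharp} and \eqref{tilt} imply that
\[
\phi(y,t)\le C\log T\le h\quad\text{for }|y|\le\sqrt T,\ |t+T|\le4R^2 .
\]
For a suitable constant $C_1$, the function $b=(p+2)h|y|^2/T+C_1h^2(t+T)/T$ is a supersolution to \eqref{eqphi} in this cylinder.
On its lateral boundary we have $\phi-b\le-(p+1)h+4C_1<-ph$.
By the comparison principle, there is $|y_1|\le\sqrt T$ such that $\phi-b\ge-ph$ at $(y_1,-T-4R^2)$.
Thus $\phi\ge-Ch$ at this point.

We apply Lemma~\ref{sharp} and \eqref{tilt} once more, now with this point as the earlier one.
This gives
\[
\phi\ge-Ch-CT/R^2-C\log T\ge-Ch^2\quad\text{in }(0,-T)+Q_R .
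\]
By Lemma~\ref{flat}, $w$ is smooth near $z$ and $|Dw(z)-e|\le Ch^4/R=CT^{-9/20}$.
For large $T$ this is at most $\ell(z)^{-2/5}$.
\end{proof}

\section{The trace of an ancient solution}

We read off a measure from the values of $w$ along the rays on which $\xi(x,t)$ is constant.
All measures live on $\R^n_*=\R^n\setminus\{0\}$, and they converge in duality with $C_c(\R^n_*)$.
Let $S_r=\{\xi:r\le|\xi|<2r\}$.

\begin{definition}
Let $w$ be an ancient solution and
\[
d\mu_T(\xi)=\Bigl(\frac T{2\pi}\Bigr)^{n/2}\sqrt{\det A(\xi)}\;e^{\psi(TDH(\xi),-T)}\,d\xi .
\]
The limit of $\mu_T$ as $T\to\infty$ is called the trace of $w$, and also of the function $u$ in \eqref{subst}.
\end{definition}

For $w=x\cdot\eta+tH(\eta)$, the exponent equals $-TE(\eta,\xi)$.
By Laplace's method, the trace is $\delta_\eta$ if $\eta\ne0$, and zero if $\eta=0$.
In general, a change of variables gives
\begin{equation}\label{gG}
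\int g\,d\mu_T=T^{-n/2}\int G(x/T)e^{\psi(x,-T)}\,dx,\qquad
G(DH(\xi))=\frac{g(\xi)}{\sqrt{\det(2\pi A(\xi))}} .
\end{equation}

\begin{lemma}\label{mass}
A normalized solution has a trace $\mu$ with the following properties.
The constants do not depend on the solution.
\begin{enumerate}
\item[(i)] For $g\in C_c^\infty(\R^n_*)$ and $T\ge T(g)$, we have $|\int g\,d\mu_T-\int g\,d\mu|\le C(g)T^{-1/5}$.
\item[(ii)] $\mu(S_r)\le C$ for every $r>0$.
\item[(iii)] There is $L_1=L_1(n,p)$ such that if $\ell(z)=L\ge L_1$ and $\psi(z)\ge-L^\beta$ for some $z$, then $\sup_r\mu(S_r)\ge c(L)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth nondecreasing function with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$, and let $\Phi(s,T)=e^s\chi(s+T^{3\beta})$.
Observe that $\Phi-e^s$, $\Phi_s-\Phi$, $\Phi_{ss}-\Phi$ and $\Phi_T$ are $O(e^{-T^{3\beta}})$ uniformly in $s$.
For $G\in C_c^\infty(\R^n_*)$, set
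\[
I_G(T)=T^{-n/2}\int G(x/T)\Psi(x,-T)\,dx,\qquad\Psi=\Phi(\psi,T).
\]
In this proof, constants may depend on $G$, and $T$ is large in terms of $G$.
On the support of the integrand, $|\xi|$ is comparable to one and Theorem~\ref{grad} applies.
Thus the integrand is smooth, and $|D\psi|\le CT^{-2/5}$ on its support.

Let $J=DH(Dw)-DH(\xi)$ and $E=E(Dw,\xi)$.
Since $DH(\xi)=x/T$, equation \eqref{eq} reads
$\psi_t-\frac xT\cdot D\psi=\frac12\dive J+\frac n{2T}+E$.
Consequently,
\[
\Psi_t-\frac xT\cdot D\Psi-\frac n{2T}\Psi
=\tfrac12\dive(\Phi_sJ)+\Psi\bigl(E-\tfrac12J\cdot D\psi\bigr)+O(e^{-T^{3\beta}}).
\]
The quantity $E-\frac12J\cdot D\psi$ is the error of the trapezoidal rule for the integral of $DH$ from $\xi$ to $Dw$.
It is therefore bounded by $C|D\psi|^3\le CT^{-6/5}$.
This cancellation is the reason for the choice of $\kappa$.
Moreover, $|J|\le CT^{-2/5}$.
We multiply by $T^{-n/2}G(x/T)$ and integrate by parts.
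The left-hand side becomes $-I_G'(T)$, and we arrive at
\begin{equation}\label{ode}
|I_G'(T)|\le CT^{-6/5}\,T^{-n/2}\int\bigl(|G|+T^{-1/5}|DG|\bigr)(x/T)\,\Psi\,dx+Ce^{-T^{2\beta}}.
\end{equation}

Let $0<r_1<r_2$, and let $G_0(v)=\exp\bigl(-1/((|v|-r_1)(r_2-|v|))\bigr)$ for $r_1<|v|<r_2$ and $G_0=0$ elsewhere.
Since $|DG_0|\le CG_0\log^2G_0$, we have $|DG_0|\le CT^{6\beta}(G_0+e^{-T^{3\beta}})$.
Also $\Psi\le T^C$ on the support by Lemma~\ref{sharp}.
Hence \eqref{ode} implies that
\begin{equation}\label{gron}
|I_{G_0}'|\le CT^{-6/5}I_{G_0}+Ce^{-T^{2\beta}}.
\end{equation}
Lemma~\ref{sharp} bounds $I_{G_0}$ at a fixed initial value of $T$, and Gronwall's lemma gives $I_{G_0}\le C$.
A general $G$ satisfies $|G|+|DG|\le CG_0$ for suitable $r_1$ and $r_2$, and so $|I_G'|\le CT^{-6/5}$.
By \eqref{gG}, the trace exists and (i) holds.
We also obtain (ii) for $r=1$.
The trace of $w(rx,r^pt)$ is the image of $\mu$ under $\xi\mapsto r\xi$, which gives (ii) for all $r$.

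In (iii) we may assume that $z=(x,-T)$ with $|x|=pT$ and $L=(p-1)T$.
By Theorem~\ref{grad}, we have $\psi(\cdot,-T)\ge-L^\beta-1$ in $B(x,1)$.
Take $r_1=p/2$ and $r_2=2p$.
Then $I_{G_0}(T)\ge cT^{-n/2}e^{-L^\beta}$, and \eqref{gron} gives
\[
I_{G_0}(\infty)\ge cT^{-n/2}e^{-L^\beta}-C\int_T^\infty e^{-s^{2\beta}}\,ds .
\]
The right-hand side is positive for large $L$, and the left-hand side is at most $C\sup_r\mu(S_r)$.
\end{proof}

For a measure $\mu$ and $z=(x,t)$, we write
\[
d\mu^z=e^{x\cdot\xi+tH(\xi)}\,d\mu\qquad\text{and}\qquad\M\mu(z)=\sup_{r>0}\mu^z(S_r).
\]

\begin{theorem}\label{trace}
Every ancient solution $w$ has a trace $\mu$, and the trace of $w(\cdot+z_0)+b$ is $e^b\mu^{z_0}$.
The trace is nondecreasing in $w$ and continuous under locally uniform convergence of solutions.
\end{theorem}

\begin{proof}
If $z=(x,-T)$ and $x/T$ stays in a compact subset of $\R^n_*$, then
\[
\ell(z-z_0)=\ell(z)-x_0\cdot\xi(z)-t_0H(\xi(z))+O(1/T),\qquad\xi(z-z_0)=\xi(z)+O(1/T).
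\]
By \eqref{gG}, the measure associated with $w(\cdot+z_0)$ at $T+t_0$ differs locally from $(\mu_T)^{z_0}$ by a factor $1+O(1/T)$ and a displacement of size $O(1/T)$.
Thus one family converges if and only if the other does, and the limits are related as claimed.
After a translation and addition of a constant, existence follows from Lemma~\ref{mass} and continuity from the uniform rate in its part (i).
Monotonicity is clear from the definition.
\end{proof}

We can now prove \eqref{main}.

\begin{theorem}\label{twosided}
Let $w$ be an ancient solution with trace $\mu$ and let $a=\inf w\in[-\infty,\infty)$. Then
\[
c\bigl(e^a+\M\mu\bigr)\le e^w\le C\bigl(e^a+\M\mu\bigr).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{trace}, it is enough to consider a normalized solution at the origin.
The first inequality follows from Lemma~\ref{mass}(ii).

For the second one, choose $k\ge2$ with $k(p-2)\ge1$ and let $K=\kappa k+n(p-1)/2$.
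Define $f(0)=0$ and $f'(s)=(1-K/s)_+^k$.
Then $s(f'-f'^p)\ge Kf'$ and $sf'^{p-2}f''\le kf'$.
By \eqref{back}, $f(\ell)$ is a classical supersolution for $t<0$. It vanishes where $\ell\le K$.
Since $f(s)\ge s-C\log(2+s)$, we can fix $L=L(n,p)\ge L_1$ with $f(L)-1\ge L-L^\beta$.

If $w>f(L)-1$ somewhere on $\{\ell=L\}$, then $\M\mu(0)\ge c$ by Lemma~\ref{mass}(iii).
Otherwise, consider $w-f(\ell)-\eps/|t|$ in $\{\ell<L,\ -T<t<0\}$, where $\eps>0$.
This function has no interior maximum and tends to $-\infty$ at the origin.
On the lateral boundary it is at most $-1$.
Letting $T\to\infty$ and $\eps\to0$, and using \eqref{past} at the bottom, we obtain $w(0,t)\le\max\{-1,a+C\}$ for $t<0$.
Since $w(0,0)=0$, it follows that $a\ge-C$.
In both cases $e^a+\M\mu(0)\ge c$.
\end{proof}

Where $w$ is relatively close to $\ell$, this estimate becomes an asymptotic equality.

\begin{lemma}\label{asym}
For every $\eps>0$ there is $\delta=\delta(n,p,\eps)\in(0,1)$ with the following property.
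Let $w$ be an ancient solution with $t_*>0$, $w(0,0)\le0$ and trace $\mu$.
If $\ell(z)\ge1/\delta$ and $w(z)\ge(1-\delta)\ell(z)$, then
\[
\bigl|w(z)-\log\mu^z\bigl(B(\xi(z),\theta|\xi(z)|)\bigr)\bigr|\le\eps\quad\text{for }\theta\in\{\tfrac14,\tfrac12\}.
\]
\end{lemma}

\begin{proof}
Suppose that the claim fails for $w_j$, $\mu_j$ and $z_j=(x_j,-T_j)$ with $\delta_j\to0$.
We may assume that $\xi(z_j)=e$ is a fixed unit vector, so that $T_j\to\infty$.
The solutions $v_j=w_j(\cdot+z_j)-w_j(z_j)$ are defined for $t\le T_j$, and $\inf v_j\to-\infty$.
Their traces $\nu_j$ satisfy
\[
d\nu_j(\eta)\le\exp\bigl((p-1)\delta_jT_j-T_jE(\eta,e)\bigr)\,d\mu_j(\eta),
\]
and $\mu_j(S_r)\le C$ for all $r$.
Outside any neighbourhood of $e$, the function $E(\eta,e)$ is bounded from below by a multiple of $1+|\eta|^p$.
The contribution of that set to $\M\nu_j$ therefore tends to zero locally uniformly in $\R^{n+1}$.

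Theorem~\ref{twosided} at the origin now shows that, along a subsequence, $\nu_j\to\vartheta\delta_e$ with $0<\vartheta<\infty$, and that $\M\nu_j\to\vartheta e^{x\cdot e+t}$ locally uniformly.
By the same theorem, a further subsequence of $v_j$ converges to a solution $v$ in $\R^{n+1}$ for which $v-x\cdot e-t$ is bounded.
Lemma~\ref{flat} with $R\to\infty$ gives $Dv=e$, and hence $v=x\cdot e+t$.
By continuity of the trace, $\vartheta=1$.
Thus $\nu_j(B(e,\theta))\to1$ for both values of $\theta$, which is a contradiction.
\end{proof}

\section{A global comparison principle}

By Theorem~\ref{twosided}, the trace and the infimum determine $w$ up to a bounded error.
We remove the error by doubling the variables in a backward paraboloid.
The use of a convex combination with a barrier is a familiar device for convex Hamiltonians, see for example \cite{DL}.
Here the barrier and the penalization have to be scale invariant.

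\begin{theorem}\label{comp}
Let $w_1$ and $w_2$ be ancient solutions with traces $\mu_1\le\mu_2$.
Assume that either $\inf w_1=-\infty$, or both solutions are bounded from below and
\begin{equation}\label{axis}
\limsup_{t\to-\infty}\bigl(w_1(0,t)-w_2(0,t)\bigr)\le0 .
\end{equation}
Then $w_1\le w_2$ in their common domain.
\end{theorem}

\begin{proof}
By Theorem~\ref{trace} and Lemma~\ref{chain}, the assumptions are invariant under translations and scaling.
If the claim fails, we may thus assume that both solutions are defined near the origin and that
\[
w_1(0,-2)-w_2(0,-2)>8\eps
\]
for some $0<\eps<1$.
The function $W=\max\{\inf w_2,\log\M\mu_2\}$ is convex by H\"older's inequality.
We have $\inf w_1\le\inf w_2+C$ by \eqref{past}.
Hence Theorem~\ref{twosided} gives $C_0$ with $w_1\le W+C_0$ and $|w_2-W|\le C_0$.
Adding the same constant to both solutions, we arrange that $W(0,0)=-C_0$.
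Then $W\le\ell-C_0$ and $w_1,w_2\le\ell$ for $t<0$, and $w_1(0,0),w_2(0,0)\le0$.

We first choose the parameters.
Fix integers $q\ge\max\{4,p/(p-2)\}$ and $N\ge q$ with $(N-1)(p-2)\ge4$.
Then $q'=q/(q-1)$ satisfies $1<q'<2$ and $2q'\le p$.
Let $\delta$ be given by Lemma~\ref{asym} and set
\[
C_1=2C_0+4,\qquad\Lambda=1+2C_1/\delta,\qquad K=(C_1+\Lambda)\eps^{-q}.
\]
Since $p'\int_0^1s^{1/(p-1)}\,ds=1$, there is $\gamma\in C^\infty([0,1])$ such that
\[
\gamma(s)=s^N\text{ near }0,\qquad\gamma>0\text{ and }\gamma(s)^{p-1}<s\text{ on }(0,1],\qquad p'\int_0^1\gamma\ge1-\frac\eps\Lambda .
\]
In the rest of the proof, $c$ and $C$ may depend on these choices.
They do not depend on two further parameters, a large $L$ and a small $\tau\in(0,\eps)$.

Let $\lambda=\Lambda/L\le1/2$.
For $t=-T$, define $k$ and $X$ by
\[
(p-1)Tk^p=L\qquad\text{and}\qquad X=p'L/k .
\]
Then $\ell(y,t)=L(|y|/X)^{p'}$, and $|\xi(y,t)|=k$ when $|y|=X$.
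Let
\[
s=\frac{|y|}X,\qquad V(y,t)=p'L\int_0^s\gamma,\qquad\Pi(x-y,t)=K(k|x-y|)^q .
\]
On the set $\mathcal D=\{T>1,\ |y|\le X,\ k|x-y|\le\eps\}$, consider
\[
Z=w_1(x,t)-(1-\lambda)w_2(y,t)-\lambda V(y,t)-\Pi(x-y,t)-\frac\eps{T-1}-\tau\log T .
\]
For large $L$, we have $Z>5\eps$ at $x=y=0$, $T=2$.

We show that $Z$ attains its maximum in the interior of $\mathcal D$.
The point $y'=y+L(x-y)$ satisfies $|y'|\le2X$, and so $W(y',t)\le4L$.
By convexity of $W$, we obtain $w_1(x,t)\le C_1+(1-1/L)w_2(y,t)$, that is,
\begin{equation}\label{apriori}
w_1(x,t)-(1-\lambda)w_2(y,t)\le C_1+\frac{\Lambda-1}Lw_2(y,t)\le C_1+\Lambda .
\end{equation}
Hence $Z\to-\infty$ as $T\to1$ or $T\to\infty$, and $Z\le0$ where $k|x-y|=\eps$.

Next let $|y|=X$ and assume that $Z>0$.
Here $\lambda V\ge\Lambda-\eps$, and \eqref{apriori} together with the choice of $\Lambda$ forces $w_2(y,t)>(1-\delta/2)L$.
Since $\lambda w_2(y,t)\le\Lambda$, we also have
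\[
0<Z\le w_1(x,t)-w_2(y,t)+\eps .
\]
Moreover, $\ell(x,t)=L+O(1)$ and $|\xi(x,t)-\xi(y,t)|\le Ck/L$.
For large $L$, Lemma~\ref{asym} therefore applies to $w_1$ at $(x,t)$ with $\theta=1/4$ and to $w_2$ at $(y,t)$ with $\theta=1/2$.
The first ball is contained in the second, on which $|\xi|\le2k$.
Since $\mu_1\le\mu_2$, we obtain
\[
w_1(x,t)-w_2(y,t)\le2\eps+2k|x-y|\le4\eps .
\]
Thus $Z\le5\eps$ where $|y|=X$, and the maximum is attained at an interior point $(x,y,t)$.

At this point we apply Lemma~\ref{sums} with $O=I$ to $w_1$ and $(1-\lambda)w_2+\lambda V$.
Let $\eta=D\Pi$ and define $\eta_2$ by $\eta=(1-\lambda)\eta_2+\lambda DV$.
Since $H(\eta)\le(1-\lambda)H(\eta_2)+\lambda H(DV)$, the lemma gives
\begin{equation}\label{key}
\begin{split}
&\Pi_t+\lambda\bigl(V_t-H(DV)\bigr)+\frac\eps{(T-1)^2}-\frac\tau T\\
&\qquad\le C|D^2\Pi|\,|A(\eta)^{1/2}-A(\eta_2)^{1/2}|^2+C\lambda|\eta_2|^{p-2}|D^2V| .
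\end{split}
\end{equation}
Let $\rho=|\eta|/k=qK(k|x-y|)^{q-1}$, $d=\rho+s^N$ and $F=\rho^{q'}+s^{N+1}$.
Then $d\le C$, and $d^{q'}\le CF$ because $Nq'\ge N+1$.
Direct differentiation shows that
\begin{gather*}
\Pi_t\ge c\frac{k^p}L\rho^{q'},\qquad|D^2\Pi|\le Ck^{q'}|\eta|^{2-q'},\\
|DV|=k\gamma,\qquad V_t-H(DV)=k^p(s\gamma-\gamma^p)\ge ck^ps^{N+1},\qquad|D^2V|\le C\frac{k^2}Ls^{N-1}.
\end{gather*}
Hence the first two terms of \eqref{key} add up to at least $ck^pF/L$.
We also have $|\eta|+|\eta_2|\le Ckd$ and $|\eta-\eta_2|\le Ckd/L$.
By \eqref{elem} and $2q'\le p$, the first term on the right-hand side of \eqref{key} is at most
\[
Ck^{q'}(|\eta|+|\eta_2|)^{p-2q'}|\eta-\eta_2|^{q'}\le Ck^pL^{-q'}d^{p-q'}\le Ck^pL^{-q'}F .
\]
The second term is at most $Ck^pL^{-2}d^{p-2}s^{N-1}$.
If $d^{p-2}\le s^2$, then $d^{p-2}s^{N-1}\le F$.
Otherwise $s^{N-1}\le d^{(N-1)(p-2)/2}\le Cd^2\le CF$.
Thus the right-hand side of \eqref{key} is at most $Ck^pL^{-q'}F$.
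Since $q'>1$, we can fix $L$ so large that it is absorbed.
Recalling that $k^p/L=1/((p-1)T)$, we arrive at
\[
cF+\frac\eps T\le\tau .
\]

Now let $\tau\to0$.
The maximum points satisfy $T\to\infty$ and $F\to0$, and hence $|x|+|y|=o(T^{1/p})$.
If $\inf w_1=-\infty$, then $w_1(x,t)\to-\infty$ by \eqref{past}.
On the other hand, \eqref{apriori} and $Z>0$ bound $w_2(y,t)$ from below, so that $Z\to-\infty$.
In the remaining case, Lemma~\ref{chain}, \eqref{axis} and $w_2(0,t)\le0$ give $\limsup Z\le0$.
Both conclusions contradict $\max Z>5\eps$.
\end{proof}

The first consequence is Harnack's inequality with the sharp constant, which is attained by the plane waves.
Sharp inequalities of this type were obtained under other hypotheses by Auchmuty and Bao~\cite{AB} and by Kotschwar and Ni~\cite{KN}.

\begin{corollary}\label{harn}
An ancient solution satisfies $w(z)\le w(z_0)+\ell(z-z_0)$ for $t<t_0$.
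In particular, $w(x,t)$ decreases to $\inf w$ as $t\to-\infty$, for every $x$.
\end{corollary}

\begin{proof}
Let $z_1=z-z_0$.
The solution $w_1=w(\cdot+z_1)-\ell(z_1)$ has trace $e^{-\ell(z_1)}\mu^{z_1}\le\mu$.
By Lemma~\ref{chain}, Theorem~\ref{comp} applies to $w_1$ and $w$, and the inequality follows.
The second claim holds because $\ell(0,t)=0$ and $\ell(x,t)\to0$ as $t\to-\infty$.
\end{proof}

\begin{corollary}\label{order}
Let $w_1$ and $w_2$ be ancient solutions in the same domain, with traces $\mu_1$ and $\mu_2$.
Then $w_1\le w_2$ if and only if $\mu_1\le\mu_2$ and $\inf w_1\le\inf w_2$.
In particular, an ancient solution is determined by its trace and its infimum.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{trace}.
For sufficiency we apply Theorem~\ref{comp}. When $\inf w_1$ is finite, \eqref{axis} holds by Corollary~\ref{harn}.
\end{proof}

\section{Ancient solutions with a prescribed trace}

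It remains to find out which pairs occur.
All functions in this section are defined in $\R^n\times(-\infty,0)$.
We note that a solution can be inserted between any subsolution and any supersolution above it.
Indeed, solve the boundary value problem in an exhausting sequence of cylinders with the subsolution as data, and pass to the limit by Lemma~\ref{known}.

The inequality $x\cdot\xi+tH(\xi)\le\ell(x,t/2)+tH(\xi)/2$ and a summation over dyadic shells show that \eqref{adm} holds if and only if $\M\mu$ is locally bounded for $t<0$.
In that case
\begin{equation}\label{theta}
\inf\M\mu=\lim_{t\to-\infty}\M\mu(0,t)=\Theta(\mu).
\end{equation}

\begin{lemma}\label{exist}
Let $\mu$ be a Radon measure on $\R^n_*$ satisfying \eqref{adm}, and let $a\in\R$.
There is a solution $w$ with trace $\mu$ such that $e^a\le\inf e^w\le C(e^a+\Theta(\mu))$.
\end{lemma}

\begin{proof}
Assume first that $\mu=\sum_{i=1}^Nc_i\delta_{\xi_i}$ with $c_i>0$ and distinct $\xi_i$.
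Let $P_i=x\cdot\xi_i+tH(\xi_i)+\log c_i$, $P_0=a$ and $\xi_0=0$.
For $0<\theta\le1$, set
\[
\underline w=\max_{0\le i\le N}P_i\qquad\text{and}\qquad\overline w=\frac1\theta\log\sum_{i=0}^Ne^{\theta P_i}.
\]
Then $\underline w$ is a subsolution and $\underline w\le\overline w$.
With $b_i=e^{\theta(P_i-\overline w)}$ and $\eta=D\overline w=\sum b_i\xi_i$, we have
\[
\mathcal P\overline w=\sum_{i=0}^Nb_i\Bigl(E(\xi_i,\eta)-\frac\theta2A(\eta)(\xi_i-\eta)\cdot(\xi_i-\eta)\Bigr).
\]
By \eqref{elem}, this is nonnegative for small $\theta$.
Hence there is a solution $w$ between $\underline w$ and $\overline w$, and $\inf w=a$.
At the point $(TDH(\xi),-T)$, both $e^{\underline w-\ell}$ and $e^{\overline w-\ell}$ differ from $\sum_{i\ge1}c_ie^{-TE(\xi_i,\xi)}$ by an error that is exponentially small in $T$, locally uniformly in $\R^n_*$.
Thus the trace of $w$ is $\mu$.

In the general case, partition each shell $S_{2^i}$, $|i|\le j$, into finitely many Borel sets on which $\xi$ and $H(\xi)$ oscillate by at most $1/j$.
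Moving the mass of each set to one of its points, we obtain finitely supported measures $\mu_j\to\mu$ with
$\M\mu_j\le2e^{(|x|+|t|)/j}\M\mu$.
By Theorem~\ref{twosided}, the corresponding solutions satisfy $e^a\le e^{w_j}\le C(e^a+\M\mu_j)$.
A subsequence converges to a solution $w$, whose trace is $\mu$ by Theorem~\ref{trace}.
The bounds for its infimum follow from \eqref{theta}.
\end{proof}

We state the classification in terms of the original equation.

\begin{theorem}\label{class}
Let $p>2$ and $n\ge1$.
To every Radon measure $\mu$ on $\R^n_*$ satisfying \eqref{adm} there corresponds a number $m_*(\mu)\ge0$, with
\[
c\,\Theta(\mu)\le m_*(\mu)^\kappa\le C\,\Theta(\mu),
\]
such that the following holds.
The map that sends $u$ to its infimum $m$ and its trace $\mu$ is a bijection from the positive weak solutions to \eqref{trud} in $\R^n\times(-\infty,0)$ onto
\[
\bigl\{(m,\mu)\ne(0,0):\ \mu\text{ satisfies \eqref{adm} and }m\ge m_*(\mu)\bigr\}.
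\]
The map and its inverse preserve order, and \eqref{main} holds.
\end{theorem}

\begin{proof}
We use \eqref{subst}, so that $m^\kappa=\inf e^w$.
Estimate \eqref{main} is Theorem~\ref{twosided}.
Together with \eqref{theta}, it shows that a trace satisfies \eqref{adm}, that $(m,\mu)\ne(0,0)$ and that $m^\kappa\ge c\,\Theta(\mu)$.
Injectivity and the claim on order are Corollary~\ref{order}.

Fix $\mu$ satisfying \eqref{adm}.
Let $I$ be the set of $a\in\R$ for which there is a solution $w^a$ with trace $\mu$ and infimum $a$.
By Lemma~\ref{exist}, the set $I$ is unbounded from above, and $a_*=\inf I$ satisfies $c\,\Theta(\mu)\le e^{a_*}\le C\,\Theta(\mu)$.
We set $m_*(\mu)=e^{a_*/\kappa}$.
Every solution with trace $\mu$ has $m\ge m_*(\mu)$. For $m>0$ this is the definition, and $m=0$ implies $\Theta(\mu)=0$.

Let $a\in I$ and $b>a$, and choose $a'\in I$ with $a'>b$.
By Corollary~\ref{order},
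\[
\max\{w^a,b\}\le\min\{w^a+b-a,\ w^{a'}\}.
\]
The left-hand side is a subsolution and the right-hand side is a supersolution.
A solution between them has infimum $b$.
It lies between $w^a$ and $w^{a'}$, so its trace is $\mu$.
Thus $(a_*,\infty)\subset I$.

If $\mu=0$, then $I=\R$ and nothing remains to be proved.
If $\mu\ne0$, the solutions $w^a$ decrease as $a\downarrow a_*$, and $e^{w^a}\ge c\M\mu$ gives a locally uniform lower bound.
They converge locally uniformly to a solution with trace $\mu$ and infimum $a_*$.
\end{proof}

The following Liouville theorem extends that of Hirschman~\cite{H} for the heat equation.
The plane waves show that the growth condition is optimal.

\begin{corollary}
Let $u$ be a positive weak solution to \eqref{trud} in $\R^n\times(-\infty,0)$.
If $u(x,t_0)\le e^{o(|x|)}$ as $|x|\to\infty$ for one $t_0<0$, then $u$ is constant.
\end{corollary}

\begin{proof}
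If the support of the trace contains a point $\xi$, then $u(r\xi,t_0)$ grows at least exponentially in $r$ by \eqref{main}.
Hence the trace is zero, and Theorem~\ref{class} gives $u=m$.
\end{proof}

\begin{example}
The measure $d\mu=|\xi|^{-n}\,d\xi$ satisfies \eqref{adm} with $\Theta(\mu)>0$, and it is invariant under dilations.
For every $m\ge m_*(\mu)$, the corresponding solution satisfies $u(rx,r^pt)=u(x,t)$ by uniqueness.
It is not constant, yet $u(0,t)=m=\inf u$ for all $t<0$.

The measure $d\mu=|\xi|^{-n}(\log(e+1/|\xi|))^{-1}\,d\xi$ also has infinite mass near the origin, but $\Theta(\mu)=0$.
It is the trace of a solution with infimum zero, and \eqref{main} gives $u(0,t)\approx(\log|t|)^{-1/\kappa}$ as $t\to-\infty$.
For both measures the integral in \eqref{widder} diverges everywhere.
Thus the supremum in \eqref{main} cannot be replaced by an integral over all frequencies.
\end{example}

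\end{document}
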